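\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\DeclareMathOperator{\interior}{int}
\numberwithin{equation}{section}

\title{A Short Proof of the Isoperimetric Inequalities\\ for Affine Quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.~Milman and A.~Yehudayoff proved Lutwak's conjecture that ellipsoids, and no other convex bodies, minimize the $k$-th affine quermassintegral when the volume is prescribed. We give a short, self-contained proof of their theorem, equality cases included, which treats all $k=1,\ldots,n-1$ at once. In an affine chart of the Grassmannian the affine quermassintegral is an unweighted Lebesgue integral over matrices. A single application of the Brunn--Minkowski inequality, to truncated epigraphs, then shows that Steiner symmetrization strictly decreases it unless the midpoints of the chords being moved lie in a hyperplane. The classification of local minimizers follows at no extra cost.
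\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^n$, $n \geq 2$, that is, a compact convex set with interior points, and let $B_K$ be the ball about the origin with $|B_K| = |K|$. By Cauchy's formula, the surface area of $K$ is proportional to the mean volume of its hyperplane projections, so the isoperimetric inequality says that $B_K$ casts the smaller shadow on average. It is classical that the same holds for projections of any dimension $k = 1,\ldots,n-1$, whose mean volumes are, up to normalization, the quermassintegrals of $K$; see \cite[Chapters 5 and 7]{Schneider}.

\subsection{Affine quermassintegrals}

Lutwak \cite{Lutwak84} proposed to average the projections with the exponent $-n$:
\[
\Phi_k(K) := \frac{|B_2^n|}{|B_2^k|} \left( \int_{G_{n,k}} |P_F K|^{-n} \, \sigma(dF) \right)^{-1/n} .
\]
Here $B_2^n$ is the Euclidean unit ball, $\sigma$ is the rotation-invariant probability measure on the Grassmannian $G_{n,k}$ of $k$-dimensional subspaces of $\R^n$, and $P_F$ is the orthogonal projection onto $F$. Grinberg \cite{Grinberg} proved that volume-preserving affine maps leave $\Phi_k$ unchanged. The following theorem was conjectured by Lutwak \cite{Lutwak88} and is the main result of \cite{MY}.

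\begin{thm}[Milman--Yehudayoff] \label{thm:main}
Let $K \subset \R^n$ be a convex body and let $1 \leq k \leq n-1$. Then
\[
\Phi_k(K) \geq \Phi_k(B_K) ,
\]
and equality holds exactly when $K$ is an ellipsoid.
\end{thm}

For $k=1$ and $K=-K$ this is the Blaschke--Santal\'o inequality, and for $k=n-1$ it is Petty's projection inequality; the history of both is recounted in \cite{MY}. For $2 \leq k \leq n-2$ we know of no earlier proof other than the one in \cite{MY}. Our purpose is to give a simpler one.

\subsection{Two stronger statements}

Given $u \in \Sph^{n-1}$, let each chord of $K$ parallel to $u$ slide along its line at constant speed, so as to reach its mirror image in $u^\perp$ at time $1$. This produces convex bodies $K_t$, $t \in [0,1]$, of equal volume, with $K_0 = K$ and with $K_{1/2}$ the Steiner symmetral $S_u K$. Let us say that $K$ has \emph{flat midpoints in the direction $u$} if a single hyperplane contains the midpoints of all chords which are parallel to $u$ and meet $\interior K$. Everything will be deduced from the next statement.

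\begin{thm} \label{thm:Steiner}
Let $K \subset \R^n$ be a convex body, $1 \leq k \leq n-1$, $u \in \Sph^{n-1}$ and $t \in (0,1)$. Then
\begin{equation} \label{eq:Steiner}
\Phi_k(K_t) \leq \Phi_k(K) ,
\end{equation}
and equality holds exactly when $K$ has flat midpoints in the direction $u$.
\end{thm}

The inequality (\ref{eq:Steiner}) is due to Milman and Yehudayoff, who also showed that equality in \emph{all} directions forces $K$ to be an ellipsoid. The description of equality in a \emph{single} direction is not in \cite{MY}, and seems to be new for general $k$. Its known counterparts are those of Meyer--Reisner \cite[Proposition 7]{MR06} for the volume product and of Lutwak--Yang--Zhang \cite{LYZ} for $L^p$ projection bodies with $p>1$.

Since $t$ may be arbitrarily small, we also recover \cite[Theorem 1.5]{MY}, whose prototype for the volume product is due to Meyer--Reisner \cite{MR19}.

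\begin{thm}[Milman--Yehudayoff] \label{thm:local}
Let $1 \leq k \leq n-1$. If $K$ minimizes $\Phi_k$ locally, in the Hausdorff metric, among convex bodies of volume $|K|$, then $K$ is an ellipsoid.
\end{thm}

\subsection{Comparison with the original proof}

In \cite{MY}, the projections of $K$ are encoded by a subset of a vector bundle, the Projection Rolodex, which is tied to $\Phi_k$ by a Blaschke--Petkantschin formula. The longest part of the argument concerns equality. For $k \leq n-2$ it appeals twice to Brunn's theorem on bodies with centrally symmetric sections. The case $k=n-1$ needs a further argument, which involves Alexandrov's theorem on second derivatives. Local minimizers require, in addition, Ball's harmonic Pr\'ekopa--Leindler inequality.

None of these tools appears below. We do keep the mechanism by which \cite{MY} obtains the inequality: fix $F \cap u^\perp$, write $|P_F K_t|$ as an integral of widths, and combine the resulting convexity with the Brunn--Minkowski inequality. For $k=1$ this goes back to Meyer--Pajor \cite{MP} and Campi--Gronchi \cite{CG}. The savings come from three changes.

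\begin{enumerate}
\item We write $F$ as the row space of a matrix $[\,I \;\, Y\,]$. The exponent $-n$ cancels the Jacobian, and fixing $F \cap u^\perp$ simply means fixing all rows of $Y$ but the first.
\item We apply the Brunn--Minkowski inequality to epigraphs, one dimension higher than in \cite{MY}. Equality then gives one translation vector for an entire function, rather than a separate vector for each level set.
\item With this vector in hand, equality forces the upper and lower boundaries of $K$ to have matching slopes, and the flatness of the midpoints can be read off directly.
\end{enumerate}

\subsection*{Organization}

Section \ref{sec:notation} lists the textbook facts that we use. The inequality (\ref{eq:Steiner}) is proved in Section \ref{sec:inequality}. Section \ref{sec:equality} settles its equality case and derives Theorems \ref{thm:main} and \ref{thm:local}. Section \ref{sec:remarks} relates our notation to that of \cite{MY}.

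\section{Notation and preliminaries} \label{sec:notation}

We write $|\cdot|$ both for the Euclidean norm and for Lebesgue measure in the relevant dimension. The space $\R^0$ is a point of measure one; with this convention the case $k=1$ needs no separate treatment. We rely on the following standard facts \cite[Theorem 7.1.1, Sections 1.8 and 1.5]{Schneider}.

\begin{itemize}
\item \emph{The Brunn--Minkowski inequality.} If $A_0,A_1 \subset \R^d$ are convex bodies of equal volume and $t \in (0,1)$, then $|(1-t)A_0 + tA_1| \geq |A_0|$, with equality only if $A_1$ is a translate of $A_0$.
\item \emph{Blaschke's selection theorem.} The convex bodies of a given volume inside a given closed ball form a compact set in the Hausdorff metric.
\item A real-valued concave function $\gamma$ on a convex body $C$ is locally Lipschitz on $\interior C$. It has a \emph{supergradient} at each $z \in \interior C$, namely a vector $p$ such that $z$ maximizes $\gamma - \scalar{p,\cdot}$ over $C$.
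\end{itemize}

The functional $\Phi_k$ is invariant under isometries, monotone under inclusion and homogeneous of degree $k$. It is therefore continuous on convex bodies: if $L_j \to L$ and $0 \in \interior L$, then for each $\epsilon \in (0,1)$ we eventually have $(1-\epsilon) L \subseteq L_j \subseteq (1+\epsilon) L$.

\subsection{Sliding chords}

The family $\{K_t\}$ is an example of a shadow system in the sense of Rogers and Shephard \cite{RS,Shephard}, but we only need an explicit formula for it. Let $D := P_{u^\perp} K$ and write
\[
K = \{ su + x \; ; \; x \in D ,\ -g_1(x) \leq s \leq g_0(x) \} ,
\]
where $g_0,g_1 : D \to \R$ are bounded, concave and upper semi-continuous. For $t \in [0,1]$, set
\[
g_t := (1-t) g_0 + t g_1 , \qquad K_t := \{ su + x \; ; \; x \in D ,\ -g_{1-t}(x) \leq s \leq g_t(x) \} .
\]
This is a convex body, obtained from $K$ by shifting the chord over $x$ by $t(g_1-g_0)(x)\,u$. Hence $|K_t| = |K|$, and $K_t \to K$ as $t \to 0$. The midpoint of the chord of $K$ over $x$ has height $\frac12 (g_0-g_1)(x)$. Thus $K$ has flat midpoints in the direction $u$ if and only if $g_0 - g_1$ is affine on $\interior D$.

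We include the usual proof of the following classical fact; see \cite{MR19} for its history and for a version of the argument based on John's ellipsoid.

\begin{lemma}[Bertrand--Brunn] \label{lem:BB}
A convex body with flat midpoints in every direction is an ellipsoid.
\end{lemma}
\begin{proof}
The hypothesis is affine-invariant, so we may assume that the uniform probability measure on the body $K$ has mean zero and identity covariance. Every affine map of $K$ onto itself preserves this measure, and so is an orthogonal linear map. Given $u$, consider the affine map which fixes the hyperplane of midpoints pointwise and reverses each line parallel to $u$. It preserves $\interior K$, hence $K$, and so it must be the orthogonal reflection in $u^\perp$. These reflections generate the orthogonal group, so $K$ is a ball.
\end{proof}

\section{Proof of the symmetrization inequality} \label{sec:inequality}

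From now on $k \in \{1,\ldots,n-1\}$ is fixed and $m := n-k$.

\subsection{Ingredients}

The proof has three ingredients: a formula for $\Phi_k$, a convexity property of its integrand, and a functional form of the Brunn--Minkowski inequality.

\subsubsection{An affine chart}

For $Y \in \R^{k \times m}$, let $M_Y := [\,I_k \;\, Y\,]$, viewed as a linear map from $\R^n$ onto $\R^k$, and let $F_Y \in G_{n,k}$ be its row space. The map $M_Y$ vanishes on $F_Y^\perp$, and its restriction to $F_Y$ has Jacobian $\Delta(Y) := \det(I_k + YY^T)^{1/2}$. Therefore
\begin{equation} \label{eq:Jacobian}
|M_Y K| = \Delta(Y) \, |P_{F_Y} K| .
\end{equation}

\begin{lemma} \label{lem:chart}
There is a constant $c_{n,k} > 0$ such that for every convex body $K \subset \R^n$,
\[
\Phi_k(K)^{-n} = c_{n,k} \int_{\R^{k \times m}} |M_Y K|^{-n} \, dY .
\]
\end{lemma}
\begin{proof}
By (\ref{eq:Jacobian}), it suffices to show that $\sigma$ is the image under $Y \mapsto F_Y$ of a multiple of $\Delta(Y)^{-n} dY$. This is the well-known matrix Cauchy distribution (cf.\ \cite{Dickey}), and we recall the computation. The row space of a standard Gaussian $k \times n$ matrix $X$ has a rotation-invariant law, which must be $\sigma$. Almost surely $X = A M_Y = [\,A \;\, AY\,]$ with $A \in \R^{k \times k}$ invertible, and the row space is then $F_Y$. Since $dX = |\det A|^m \, dA \, dY$, the density of $Y$ is proportional to
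\[
\int_{\R^{k \times k}} \exp\Big( -\tfrac12 \operatorname{tr} \big( A (I_k + YY^T) A^T \big) \Big) \, |\det A|^m \, dA .
\]
The substitution $A' = A (I_k + YY^T)^{1/2}$ shows that this is a constant times $\Delta(Y)^{-m-k} = \Delta(Y)^{-n}$.
\end{proof}

\begin{corollary}[Grinberg] \label{cor:invariance}
$\Phi_k$ is invariant under volume-preserving affine maps.
\end{corollary}
\begin{proof}
If $T$ is the shear $x \mapsto x + c x_n e_1$, then $M_Y T = M_{Y'}$, where $Y'$ is obtained by adding $c$ to the upper right entry of $Y$. So $\Phi_k(TK) = \Phi_k(K)$ by Lemma \ref{lem:chart}. The conjugates of these shears by permutation matrices generate $SL_n(\R)$, and $\Phi_k$ is invariant under isometries.
\end{proof}

\subsubsection{Convexity in the first row}

Choose orthonormal coordinates in which $u = e_1$. Write the points of $\R^n$ as $(s,x)$, with $s \in \R$ and $x = (x',x'') \in \R^{k-1} \times \R^m = u^\perp$. Let $y \in \R^m$ be the first row of $Y$, and let $Z \in \R^{(k-1) \times m}$ consist of the other rows. Then
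\[
M_Y(s,x) = \big( s + \scalar{y,x''} , \, \pi x \big) , \qquad \text{where } \pi x := x' + Z x'' .
\]
We fix $Z$, suppress it from the notation, and define for $t \in [0,1]$
\[
f_t(y) := |M_Y K_t| , \qquad y \in \R^m .
\]
The next lemma is the form taken in our coordinates by the convexity property of \cite[Propositions 3.6 and 4.1]{MY}.

\begin{lemma} \label{lem:convex}
Each $f_t$ is positive, convex, and tends to infinity at infinity. Moreover, for all $y,y_0,y_1 \in \R^m$,
\begin{equation} \label{eq:f}
f_1(y) = f_0(-y) , \qquad f_t\big((1-t) y_0 + t y_1\big) \leq (1-t) f_0(y_0) + t f_1(y_1) .
\end{equation}
\end{lemma}
\begin{proof}
For $w \in \pi D$, let
\[
h_t(w,y) := \max \{ g_t(x) + \scalar{y,x''} \; ; \; x \in D ,\ \pi x = w \} .
\]
The convex body $M_Y K_t \subset \R \times \R^{k-1}$ projects onto $\pi D$, and its fiber over $w$ is the interval $[-h_{1-t}(w,-y) , h_t(w,y)]$. In particular $h_t$ is concave in $w$, and
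\begin{equation} \label{eq:Fubini}
f_t(y) = \int_{\pi D} \big( h_t(w,y) + h_{1-t}(w,-y) \big) \, dw .
\end{equation}
This gives $f_1(y) = f_0(-y)$. It also shows that $f_t$ is convex, since $h_t(w,\cdot)$ is a maximum of affine functions. The maximum of a sum is at most the sum of the maxima, so with $y_t := (1-t) y_0 + t y_1$,
\begin{equation} \label{eq:h}
\begin{aligned}
h_t(w,y_t) &\leq (1-t) \, h_0(w,y_0) + t \, h_1(w,y_1) , \\
h_{1-t}(w,-y_t) &\leq (1-t) \, h_1(w,-y_0) + t \, h_0(w,-y_1) .
\end{aligned}
\end{equation}
Adding these and integrating in $w$ yields the inequality in (\ref{eq:f}).

Finally, all eigenvalues of $I_k + YY^T$ are at least $1$, and the largest is at least the diagonal entry $1+|y|^2$. As $K_t$ contains a ball, (\ref{eq:Jacobian}) gives $f_t(y) \geq c \sqrt{1+|y|^2}$ for some $c>0$.
\end{proof}

\subsubsection{Brunn--Minkowski for epigraphs}

The last ingredient is an easy special case of the Borell--Brascamp--Lieb inequality and of Dubuc's description of its equality cases \cite{Dubuc}. We prove it directly, by the familiar device of turning functions into bodies of higher dimension.

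\begin{lemma} \label{lem:epigraph}
Let $t \in (0,1)$, and let $f_0,f_t,f_1 : \R^m \to (0,\infty)$ be convex functions which tend to infinity at infinity and satisfy (\ref{eq:f}). Then
\[
\int_{\R^m} f_t^{-n} \geq \int_{\R^m} f_0^{-n} .
\]
If the two integrals are finite and equal, then there is $a \in \R^m$ such that
\begin{equation} \label{eq:translate}
f_0(y) = f_t(y+ta) = f_1(y+a) \qquad \forall y \in \R^m .
\end{equation}
\end{lemma}
\begin{proof}
For $i \in \{0,t,1\}$ and $r > 0$, consider the compact convex set
\[
A_i(r) := \{ (y,\rho) \in \R^m \times \R \; ; \; f_i(y) \leq \rho \leq r \} .
\]
Its volume $\int_{\R^m} \max(r - f_i,0)$ is continuous in $r$. For $b > 0$ we have $b^{-n} = n(n+1) \int_b^\infty (r-b) \, r^{-n-2} \, dr$, and so
\begin{equation} \label{eq:layers}
\int_{\R^m} f_i^{-n} = n(n+1) \int_0^\infty |A_i(r)| \, r^{-n-2} \, dr .
\end{equation}
If $r \leq \min f_0$ then $|A_0(r)| = 0$. If $r > \min f_0$, then by (\ref{eq:f}) the sets $A_0(r)$ and $A_1(r)$ are congruent convex bodies, and
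\begin{equation} \label{eq:inclusion}
A_t(r) \supseteq (1-t) A_0(r) + t A_1(r) .
\end{equation}
By the Brunn--Minkowski inequality, $|A_t(r)| \geq |A_0(r)|$ for all $r$, and (\ref{eq:layers}) gives the first assertion.

If the integrals are finite and equal, then $|A_t(r)| = |A_0(r)|$ for every $r$, by continuity. Let $r > \min f_0$. By the equality case of the Brunn--Minkowski inequality, $A_1(r)$ is a translate of $A_0(r)$. Both have maximal height $r$, so the translation vector has the form $(a,0)$. By (\ref{eq:inclusion}), the convex body $A_t(r)$ contains $A_0(r) + (ta,0)$, and having the same volume, coincides with it. This proves (\ref{eq:translate}) for all $y$ with $f_0(y) \leq r$. It remains to observe that $a$ does not depend on $r$: translation by $a$ takes the non-empty compact set of minimizers of $f_0$ onto that of $f_1$, and this determines $a$.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{thm:Steiner}}

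By Lemma \ref{lem:chart} and Fubini's theorem,
\begin{equation} \label{eq:rows}
\Phi_k(K_t)^{-n} = c_{n,k} \int_{\R^{(k-1) \times m}} \left( \int_{\R^m} f_t(y)^{-n} \, dy \right) dZ \qquad \forall t \in [0,1] .
\end{equation}
For $t \in (0,1)$ and each $Z$, Lemmas \ref{lem:convex} and \ref{lem:epigraph} show that the inner integral is at least its value at $t=0$. This is (\ref{eq:Steiner}). \qed

\section{Analysis of equality} \label{sec:equality}

Before finishing the proof of Theorem \ref{thm:Steiner}, we derive the other two theorems from it.

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:Steiner}]
By Corollary \ref{cor:invariance}, $\Phi_k$ takes the value $\Phi_k(B_K)$ on every ellipsoid of volume $|K|$. Fix a closed ball about the origin which contains $K$, and let $\mathcal{C}$ be the family of convex bodies of volume $|K|$ inside this ball. It is compact, so $\Phi_k$ attains its minimum on $\mathcal{C}$. Let $L$ be any minimizer. For every $u$ we have $L_{1/2} = S_u L \in \mathcal{C}$, so $L$ gives equality in (\ref{eq:Steiner}) with $t = 1/2$. By Theorem \ref{thm:Steiner} and Lemma \ref{lem:BB}, $L$ is an ellipsoid. Hence $\Phi_k(K) \geq \Phi_k(L) = \Phi_k(B_K)$. If equality holds, then $K$ is itself a minimizer, and thus an ellipsoid.
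\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} given Theorem \ref{thm:Steiner}]
If $K$ is not an ellipsoid, Lemma \ref{lem:BB} provides a direction in which its midpoints are not flat. For this direction, $\Phi_k(K_t) < \Phi_k(K)$ for all $t \in (0,1)$, while $|K_t| = |K|$ and $K_t \to K$ as $t \to 0$.
\end{proof}

We turn to the equality case of Theorem \ref{thm:Steiner}. If $g_0 - g_1$ is affine on $\interior D$, then a volume-preserving affine map takes $\interior K$ onto $\interior K_t$, hence $K$ onto $K_t$, and equality holds by Corollary \ref{cor:invariance}.

Conversely, assume that $\Phi_k(K_t) = \Phi_k(K)$ for some $t \in (0,1)$. Keeping the notation of Section \ref{sec:inequality}, we show in three steps that $\beta := g_0 - g_1$ is affine on $\interior D$.

\subsection{Step 1 - equality in each fiber}

Since (\ref{eq:rows}) is finite, for almost every $Z$ the integrals of $f_t^{-n}$ and $f_0^{-n}$ are finite and equal. Fix such a $Z$, and let $a$ be given by Lemma \ref{lem:epigraph}. For any $y \in \R^m$, (\ref{eq:translate}) shows that the inequality in (\ref{eq:f}) is an equality at $(y_0,y_1) = (y,y+a)$. The inequalities (\ref{eq:h}), from which it was obtained by integration, must then be equalities for almost every $w$. Each term in them is concave in $w$, hence continuous on $\interior \pi D$. Consequently,
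\begin{equation} \label{eq:fiber}
h_t(w,y+ta) = (1-t) \, h_0(w,y) + t \, h_1(w,y+a) \qquad \forall y \in \R^m \quad \forall w \in \interior \pi D .
\end{equation}

\subsection{Step 2 - matching slopes}

Fix $w \in \pi(\interior D) \subseteq \interior \pi D$, and parametrize the affine subspace $\pi^{-1}(w)$ by $x(z) := (w - Zz , z)$, $z \in \R^m$. On the convex body $C := \{ z \in \R^m \; ; \; x(z) \in D \}$, define the concave functions
\[
\gamma_0(z) := g_0(x(z)) , \qquad \gamma_1(z) := g_1(x(z)) + \scalar{a,z} , \qquad \gamma_t := (1-t) \gamma_0 + t \gamma_1 .
\]
In this notation, (\ref{eq:fiber}) says that for all $y \in \R^m$,
\[
\max_C \big( \gamma_t + \scalar{y,\cdot} \big) = (1-t) \max_C \big( \gamma_0 + \scalar{y,\cdot} \big) + t \max_C \big( \gamma_1 + \scalar{y,\cdot} \big) .
\]
Given $z \in \interior C$, let $-y$ be a supergradient of $\gamma_t$ at $z$. The maximum on the left is then attained at $z$, and the identity forces both maxima on the right to be attained at $z$ too. So $\gamma_0$ and $\gamma_1$ have a common supergradient at every point of $\interior C$.

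Along any closed segment in $\interior C$, the two functions are Lipschitz, and their derivatives therefore agree wherever both exist. It follows that $\gamma_0 - \gamma_1$ is constant on $\interior C$, which means that $\beta(x(z)) = \scalar{a,z} + \mathrm{const}$ there. Since $w \in \pi(\interior D)$ was arbitrary, $\beta$ is affine on every segment in $\interior D$ which is parallel to a vector of the form $(-Zz,z)$.

\subsection{Step 3 - varying the remaining rows}

We have shown that the identity
\begin{equation} \label{eq:Jensen}
\beta(x+v) + \beta(x-v) = 2 \beta(x) \qquad \text{whenever } x \pm v \in \interior D
\end{equation}
holds for $v = (-Zz,z)$, for almost every $Z$ and all $z \in \R^m$. These vectors are dense in $u^\perp$, because for $z \neq 0$ the linear map $Z \mapsto -Zz$ is onto $\R^{k-1}$. As $\beta$ is continuous on $\interior D$, (\ref{eq:Jensen}) holds for all $v \in u^\perp$, and so $\beta$ is affine on $\interior D$. This proves Theorem \ref{thm:Steiner}, and with it Theorems \ref{thm:main} and \ref{thm:local}. \qed

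\section{Concluding remarks} \label{sec:remarks}

\subsection{Where the Rolodex went}

The last $k-1$ rows of $M_Y$ span the subspace $E = F_Y \cap u^\perp$, so choosing $Z$ amounts to choosing one fiber $L_E(K) \subset E^\perp$ of the Projection Rolodex. Up to a constant factor and an affine change of variable, $f_0$ is the restriction of the norm of $L_E(K)$ to the hyperplane $\{ \scalar{\cdot,u} = 1 \}$. The sections of $L_E(K)$ perpendicular to $u$, to which the Brunn--Minkowski inequality is applied in \cite{MY}, thus correspond to the sublevel sets of $f_0$. Equality for those sets says that each has a center of symmetry. The epigraph records in addition that all of them have the \emph{same} center, and this is what allows Step 2 to work with one direction $u$ at a time.

\subsection{The role of the exponent}

Lemma \ref{lem:epigraph} holds, with the same proof, for any negative exponent. The value $-n$ matters only in Lemma \ref{lem:chart}: for another exponent $p$, the integral over matrices would carry the weight $\Delta(Y)^{-n-p}$. The absence of this weight gives both the affine invariance of $\Phi_k$ and the unweighted inner integral in (\ref{eq:rows}).

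\end{document}
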